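\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}[lem]{Definition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\trss}{\operatorname{tr}^{\mathrm{ss}}}
\newcommand{\Paut}{P^{\mathrm{aut}}}
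\newcommand{\Pgal}{P^{\mathrm{gal}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[The zeta function of the modular curve]{The zeta function of the modular curve from the genus of Igusa curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the formula for the Hasse-Weil zeta function of the modular curve, bad primes included, which uses neither trace formulas nor nearby cycles. We also reprove Scholze's theorem on the Haines-Kottwitz test function, without base change.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to give a short proof of the main theorem of Scholze's paper \cite{Scholze}, which expresses every local factor of the zeta function of the modular curve through automorphic $L$-factors. For $m\geq 3$, let $\mathcal{M}_m$ be the moduli scheme of elliptic curves with full level $m$ structure and let $\Mbar_m$ be its smooth compactification. The factor of $\zeta(\Mbar_m,s)$ at a prime $p$ is
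\[
\prod_{i=0}^2\det\big(1-\Phi_p\,p^{-s}\mid H^i(\Mbar_{m,\overline{\Q}},\Ql)^{I_p}\big)^{(-1)^{i+1}}\ ,
\]
where $\ell\neq p$, $I_p$ is an inertia group and $\Phi_p$ is a geometric Frobenius element.

Let $\Pi_{\mathrm{disc}}$ be the set of irreducible representations $\pi=\pi_f\otimes\pi_\infty$ in the discrete part of $L^2(\GL_2(\Q)\mathbb{R}^\times\backslash\GL_2(\A))$ for which the central and infinitesimal characters of $\pi_\infty$ are trivial. Write $m(\pi)$ for the multiplicity, which is known to be $1$. Put $\chi(\pi_\infty)=2$ if $\dim\pi_\infty=1$, and $\chi(\pi_\infty)=-2$ if not. Let $K_m$ be the kernel of $\GL_2(\hat\Z)\to\GL_2(\Z/m)$.

\begin{thmA} For every $m\geq 3$,
\[
\zeta(\Mbar_m,s)=\prod_{\pi\in\Pi_{\mathrm{disc}}}L(\pi,s-\tfrac12)^{\frac12 m(\pi)\chi(\pi_\infty)\dim\pi_f^{K_m}}\ ,
\]
as an identity of Euler products over all finite primes.
\end{thmA}

This is Theorem D of \cite{Scholze}, where $m$ is required to be a product of two coprime integers $\geq 3$. We prove the corresponding identity for each $\pi$ separately (Theorem \ref{Main}), so that this requirement disappears.

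The argument is as follows. A cuspidal $\pi$ has two Euler polynomials at $p$, a Galois one and an automorphic one. As the modular curve has a regular model, the inertia invariants in its $H^1$ are the $H^1$ of the special fibre. The latter is a quotient of a representation induced from the Igusa curve, on which Frobenius acts as $\diag(p^{-1},1)$. It follows that the Galois polynomial \emph{divides} the automorphic one. It is then enough to compare the sums of the degrees over all $\pi$ of a given level. Both sums are expressed by Betti numbers of curves, and the Hurwitz formula shows that they agree.

The proof in \cite{Scholze} uses the same regular model. It goes on to compute nearby cycles by purity, counts points by Honda-Tate theory, and compares the result with the Arthur-Selberg trace formula through base change and the Bernstein center. It then passes from semisimple to true local factors by the weight-monodromy theorem for curves. None of these steps occurs in our proof of Theorem A. The theorem also follows from the stronger results of Langlands \cite{Langlands}, Deligne \cite{Deligne} and Carayol \cite{Carayol}, which we do not recover. These rest on vanishing cycles, together with the trace formula or the Jacquet-Langlands correspondence.

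Our ingredients are classical, and what we offer is their arrangement. The congruence relation goes back to Eichler, Shimura and Igusa. Its representation-theoretic form, with the ordinary locus induced from a Borel subgroup, comes from the work of Piatetski-Shapiro \cite{PS}, Deligne and Carayol. The closest earlier argument is that of Katz and Mazur, \cite{KM}, Chapter 14. They use the genus of Igusa curves in a numerical criterion for the vanishing of certain vanishing cycles, and deduce good reduction of factors of modular Jacobians over cyclotomic fields. For level $p$, see also \cite{DR}. We take from them the idea of concluding by a genus count. Combined with the divisibility, a single count treats all types of $\pi_p$ together.

The other principal result of \cite{Scholze} is a case of a conjecture of Haines and Kottwitz. We do not need it for Theorem A, but it too has a shorter proof. Let $q=p^r$, and give $K=\GL_2(\Z_q)$ volume $q-1$. Let $K(p^n)\subset K$ be the principal congruence subgroups. Let $\phi_{p,0}$ be the characteristic function of $K\diag(p,1)K$ divided by $q-1$. For $g\in\GL_2(\Q_q)$, put
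\[
k(g)=-\min_{i,j}v_p(g_{ij})\ ,\qquad l(g)=v_p(\det(1-g))\ .
\]
For $n\geq1$, the function $\phi_{p,n}$ is supported on the set where $v_p(\det g)=1$, $v_p(\tr g)\geq0$ and $k(g)<n$. On this set,
\[
\phi_{p,n}(g)=\begin{cases}-1-q&v_p(\tr g)\geq1\ ,\\ 1-q^{2l(g)}&v_p(\tr g)=0,\ l(g)<n-k(g)\ ,\\ 1+q^{2(n-k(g))-1}&v_p(\tr g)=0,\ l(g)\geq n-k(g)\ .\end{cases}
\]
Let $N\geq3$ be prime to $p$, and let $\mathcal{F}_n$ be the direct image of $\Ql$ under $\mathcal{M}_{p^nN,\Q_p}\to\mathcal{M}_{N,\Q_p}$. For $x\in\mathcal{M}_N(\F_q)$, write the Frobenius on the crystalline $H^1$ of the elliptic curve $E_x$ as $\delta\sigma$, with $\delta\in\GL_2(\Q_q)$. Let $TO_{\delta\sigma}(f)=\int f(h^{-1}\delta\sigma(h))\,dh$, where $h$ runs over $\GL_2(\Q_q)$ modulo the twisted centralizer of $\delta$.

\begin{thmB} \emph{(i)} The function $\phi_{p,n}$ is a central element of the Hecke algebra of $\GL_2(\Q_q)$ of level $K(p^n)$.

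\emph{(ii)} For all $x\in\mathcal{M}_N(\F_q)$,
\[
\trss(\Phi_q\mid(R\psi\mathcal{F}_n)_x)=TO_{\delta\sigma}(\phi_{p,n})/TO_{\delta\sigma}(\phi_{p,0})\ .
\]

\emph{(iii)} If $\pi$ is an irreducible smooth representation of $\GL_2(\Q_q)$ with Langlands parameter $\sigma_\pi$, then $\phi_{p,n}$ acts on $\pi^{K(p^n)}$ by $q^{1/2}\trss(\Phi_q\mid\sigma_\pi)$.
\end{thmB}

This is Theorem B of \cite{Scholze}. We obtain (i) and (iii) by writing $\phi_{p,n}$ as a Fourier integral. Fourier analysis in the trace variable is an idea of Gelfand and Graev, which Luo and Ng\^o \cite{LuoNgo} have applied to the Bernstein center. Other descriptions of Scholze's distribution, by Kottwitz and by Varma, are reported in \cite{Haines}, Section 10.3. For (ii), we reduce $\phi_{p,n}$ modulo twisted commutators to $U_p$-operators and one Atkin-Lehner operator. The decomposition according to principal series types is in the spirit of \cite{HainesRapoport} and \cite{Li}. The geometric side of (ii) is computed by purity, following Scholze. The auxiliary Theorems A and C of \cite{Scholze} are neither used nor reproved.

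Sections 2 and 3 collect known facts on representations and on modular curves. Theorem A is proved in Sections 4 and 5. Sections 6 and 7, which do not depend on these two, contain the proof of Theorem B.

{\bf Notation}. We fix $p$, a prime $\ell\neq p$ and an isomorphism $\Ql\cong\mathbb{C}$. The field $\Q_q$ is unramified over $\Q_p$ with residue field $\F_q$, Frobenius $\sigma$ and $|p|=q^{-1}$. Uniformizers correspond to geometric Frobenius elements. We write $\varphi$ for Euler's function and $d_n=|\mathbb{P}^1(\Z/p^n)|$, so that $d_0=1$ and $d_n=p^n+p^{n-1}$ for $n\geq 1$. For a statement $S$, the symbol $[S]$ is $1$ if $S$ holds and $0$ otherwise.

\section{Representations of $\GL_2$}

We begin with the local facts. Let $B$ be the upper triangular Borel subgroup, and let $I(\chi_1,\chi_2)$ be the normalized induction from $B(\Q_q)$ to $\GL_2(\Q_q)$. For a nontrivial character $\chi$ of $\Z_q^\times$, let $p^{k_\chi}$ be its conductor. For $\chi=1$, set $k_\chi=1$. Put
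\[
J_\chi=\{g\in K\mid g_{21}\equiv0\bmod p^{k_\chi}\}\ ,
\]
and let $\pi[\chi]$ be the subspace of a representation $\pi$ on which $J_\chi$ acts by $g\mapsto\chi(g_{22})$. Thus $\pi[1]$ is the space of Iwahori invariants.

\begin{thm}\label{Local} Let $\pi$ be an infinite-dimensional irreducible smooth representation of $\GL_2(\Q_q)$, and write $L(\pi,s-\frac12)=\Paut_\pi(q^{-s})^{-1}$. Suppose that $\pi\subset I(\chi_1,\chi_2)$ with $\chi_1$ unramified. Put $\alpha_i=q^{1/2}\chi_i(p)$ and $\chi=\chi_2|_{\Z_q^\times}$. Then $\pi[\chi']=0$ for $\chi'\neq\chi$, and we are in one of the following cases.
\[
\begin{array}{ll|c|c|c}
&&\Paut_\pi(T)&\dim\pi[\chi]&\dim\pi^K\\ \hline
\mathrm{(a)}&\pi=I(\chi_1,\chi_2),\ \chi=1&(1-\alpha_1T)(1-\alpha_2T)&2&1\\
\mathrm{(b)}&\pi\text{ of codimension }1,\ \chi_1/\chi_2=|\cdot|&1-\alpha_1T&1&0\\
\mathrm{(c)}&\pi=I(\chi_1,\chi_2),\ \chi\neq1&1-\alpha_1T&1&0
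\end{array}
\]
If there is no such embedding, then $\Paut_\pi=1$ and $\pi[\chi]=0$ for all $\chi$.
\end{thm}

\begin{proof} See \cite{JL}, \S3, for the classification and the $L$-factors, and \cite{Casselman} for the fixed vectors.
\end{proof}

Now we turn to the global situation. The group $\GL_2(\A_f)$ acts from the right on the tower of the $\Mbar_m$ over $\Q$, by composition with the trivialization of the rational Tate module. By pullback it acts on
\[
V^i=\varinjlim_m H^i(\Mbar_{m,\overline{\Q}},\Ql)\ ,
\]
and the $K_m$-invariants are the cohomology of $\Mbar_m$. The set $\Pi_{\mathrm{disc}}$ consists of the characters $\eta\circ\det$, with $\eta$ a character of $\A^\times/\Q^\times\mathbb{R}_{>0}$, and of the set $\Pi_{\mathrm{cusp}}$ of representations generated by newforms of weight $2$. We also regard $\eta$ as a Galois character.

\begin{thm}\label{Global} As representations of $\GL_2(\A_f)\times\mathrm{Gal}(\overline{\Q}/\Q)$,
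\[
V^0=\bigoplus_\eta(\eta\circ\det)^{-1}\otimes\eta\ ,\qquad V^1=\bigoplus_{\pi\in\Pi_{\mathrm{cusp}}}\pi_f^\vee\otimes\rho_\pi\ ,\qquad V^2=V^0(-1)\ ,
\]
where $\dim\rho_\pi=2$. If $\omega$ is the central character of $\pi$, then $\rho_\pi\otimes\omega^{-1}\cong\rho_\pi^\vee(-1)$.
\end{thm}

\begin{proof} The Weil pairing identifies the geometric components of $\Mbar_m$ with the primitive $m$-th roots of unity, which gives $V^0$ and $V^2$. The formula for $V^1$ is the Hodge decomposition combined with multiplicity one, cf. \cite{Langlands}, \S2. It serves as the definition of $\rho_\pi$. Cup product with $V^0$ gives $\rho_{\pi\otimes\eta}\cong\rho_\pi\otimes\eta$, and Poincar\'e duality gives $\rho_{\pi^\vee}\cong\rho_\pi^\vee(-1)$. Finally, $\pi^\vee\cong\pi\otimes\omega^{-1}$.
\end{proof}

\section{The special fibre of the modular curve}

This section recalls the geometry that we use. Fix $N\geq3$ prime to $p$. Let $X_n$ be the normalization of the $j$-line $\mathbb{P}^1_{\Z_p}$ in $\Mbar_{p^nN,\Q_p}$, and let $Z_n$ be its reduced geometric special fibre. Let $\gamma$ be the genus and $c$ the number of cusps of the congruence subgroup $\Gamma(N)\subset\SL_2(\Z)$, and put
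\[
w=2\gamma-2+c\ ,\qquad\nu=\tfrac12(p-1)w\ .
\]

\begin{thm}\label{Model} \emph{(i)} The scheme $X_0$ is smooth over $\Z_p$. Each of the $\varphi(N)$ components of $Z_0$ has genus $\gamma$ and contains $\nu>0$ supersingular points.

\emph{(ii)} The scheme $X_n$ is regular. Away from the cusps, it classifies elliptic curves $E$ with a level $N$ structure and a Drinfeld basis $(P,Q)$ of $E[p^n]$.

\emph{(iii)} Let $n\geq1$, and let $C_n\subset Z_n$ be the closure of the reduced locus $P=0$. It is a smooth curve with stabilizer $B(\Z/p^n)$ in $\GL_2(\Z/p^n)$. Its $d_n$ translates cover $Z_n$ and are disjoint away from the supersingular points.

\emph{(iv)} A supersingular point of $Z_0$ has a single preimage in $Z_n$. If $x$ is a coordinate on the formal group of $E$, then $x(Q)$ is a uniformizer of $C_n$ there. On every other fibre of $C_n\to Z_0$, the group $(\Z/p^n)^\times$ acts simply transitively, via $Q\mapsto aQ$.
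\end{thm}

\begin{proof} See \cite{KM}: Chapter 5 for regularity and local parameters, Chapter 10 for the cusps, and Sections 12.4, 12.6, 12.7 and 13.7 for the special fibre.
\end{proof}

The curve $C_n$ is the Igusa curve. Its genus was found by Igusa \cite{Igusa}, cf. \cite{KM}, Section 12.9. We include the computation.

\begin{lem}\label{Genus} For $n\geq1$, the part of $C_n$ above a component of $Z_0$ is connected, and its genus $\gamma_n$ satisfies
\[
2\gamma_n-2=\varphi(p^n)\big(\tfrac12p^nw-c\big)\ .
\]
\end{lem}

\begin{proof} It is connected because a supersingular point has only one preimage. Its quotient by $(\Z/p^n)^\times$ maps bijectively to a component of $Z_0$, and so has genus $\gamma$.

Consider a supersingular point, and let $a\neq1$ in $(\Z/p^n)^\times$, with $j=v_p(a-1)<n$. Up to units,
\[
x(aQ)-x(Q)\sim x(p^jQ)\sim\prod_Rx(Q-R)\ ,
\]
where $R$ runs over the $p^{2j}$ combinations of the Drinfeld basis $(p^{n-j}P,p^{n-j}Q)$ of $E[p^j]$. On $C_n$, each $Q-R$ is a multiple of $Q$ by an integer prime to $p$, so each factor is a uniformizer. Hence the different has exponent
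\[
\sum_{a\neq1}p^{2v_p(a-1)}=(p-2)p^{n-1}+\sum_{j=1}^{n-1}(p-1)p^{n-1+j}=p^{n-1}(p^n-2)\ .
\]
The Hurwitz formula gives $2\gamma_n-2=\varphi(p^n)(w-c)+\nu p^{n-1}(p^n-2)$, which is the claim.
\end{proof}

\begin{lem}\label{Hecke} The action of $\GL_2(\Q_p)$ extends to the tower $(X_n)_n$, by finite maps which preserve the supersingular locus and its complement. The element $t=\diag(p^{-1},1)$ maps $C_{n+1}$ to $C_n$, by the projection followed by the Frobenius morphism.
\end{lem}

\begin{proof} For $g\in\GL_2(\Q_p)$ and $n'$ large, the functions $j$ and $j\circ g$ at level $p^{n'}N$ satisfy a modular equation. As this equation is monic in each variable, it defines a subscheme of $\mathbb{P}^1\times\mathbb{P}^1$ over $\Z_p$ which is finite over both factors. Thus $j$ and $j\circ g$ define the same normalization $X_{n'}$, and $g$ extends to a finite map $X_{n'}\to X_n$. It replaces $E$ by an isogenous curve, which does not affect supersingularity.

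The map $t:X_{n+1}\to X_n$ sends $(E,P,Q)$ to $(E/D,P,pQ)$ with the induced level $N$ structure, where the divisor $D$ is the sum of the sections $ip^nP$ for $0\leq i<p$. This holds on the generic fibre by definition, and then everywhere by flatness. On $C_{n+1}$, the divisor $D$ is $p$ times the zero section, which is the kernel of Frobenius.
\end{proof}

\section{The congruence relation on the inertia invariants}

For $\pi\in\Pi_{\mathrm{cusp}}$, put
\[
\Pgal_\pi(T)=\det(1-\Phi_pT\mid\rho_\pi^{I_p})\ .
\]
We show in this section that $\Pgal_\pi$ divides $\Paut_{\pi_p}$. The first step is the invariant cycle theorem for curves (cf. \cite{SGA7}, Expos\'e IX), with its standard proof.

\begin{lem}\label{Invariants} Specialization gives an isomorphism
\[
H^1(Z_n,\Ql)\cong H^1(X_{n,\overline{\Q}_p},\Ql)^{I_p}\ .
\]
\end{lem}

\begin{proof} Let $X$ be a connected component of $X_n\otimes\Z_p^{\mathrm{ur}}$. Then $\Gamma(X,\mathcal{O}_X)$ is the ring of integers of a finite extension $L$ of $\Q_p^{\mathrm{ur}}$, and the generic fibre $X_L$ is geometrically connected over $L$. By proper base change and Shapiro's lemma, we must show that
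\[
H^1(X,\Q_\ell(1))\longrightarrow H^1(X_L\otimes_L\overline{L},\Q_\ell(1))^{\mathrm{Gal}(\overline{L}/L)}
\]
is bijective. By Kummer theory and the vanishing of the Brauer group of $L$, this is the map $V_\ell\Pic X\to V_\ell\Pic X_L$, where $V_\ell=\mathrm{Hom}(\Q_\ell/\Z_\ell,-)\otimes\Q$.

Let $\Pic^0X\subset\Pic X$ consist of the classes having degree $0$ on every component of the special fibre. The quotient $\Pic X/\Pic^0X$ is finitely generated. As $X$ is regular, $\Pic X\to\Pic X_L$ is surjective, and its kernel is generated by these components. A vertical divisor with class in $\Pic^0X$ is a rational multiple of the whole fibre (\cite{Liu}, Theorem 9.1.23), so its class is torsion. Hence both maps
\[
\Pic^0X\longrightarrow\Pic X\ ,\qquad\Pic^0X\longrightarrow\Pic X_L
\]
have finite kernel and finitely generated cokernel. The functor $V_\ell$ turns such maps into isomorphisms.
\end{proof}

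\begin{prop}\label{Congruence} Let $\lambda$ be an eigenvalue of $\Phi_p$ on $\rho_\pi^{I_p}$. Then $\pi_p$ embeds into some $I(\chi_1,\chi_2)$ with $\chi_1$ unramified and $p^{1/2}\chi_1(p)=\lambda$.
\end{prop}

\begin{proof} Choose $N$ so that $\pi_f^{K_{p^nN}}\neq0$ for large $n$. Let $Z_n^\circ$ and $C_n^\circ$ be the complements of the supersingular points, and put
\[
M=\varinjlim_nH^1_c(Z_n^\circ,\Ql)\ ,\qquad W=\varinjlim_nH^1_c(C_n^\circ,\Ql)\ .
\]
By Lemma \ref{Hecke}, the group $G=\GL_2(\Q_p)$ acts on $M$, commuting with $\Phi_p$. The map $H^1_c(Z_n^\circ,\Ql)\to H^1(Z_n,\Ql)$ is surjective, because only finitely many points were removed. By Lemma \ref{Invariants} and the functoriality of specialization, $\pi_p^\vee\otimes\rho_\pi^{I_p}$ is therefore a quotient of $M$. So $\pi_p^\vee$ is a quotient of $M/(\Phi_p-\lambda)M$.

The group $B(\Q_p)$ is generated by $B(\Z_p)$, the center and $t$. The first two preserve each $C_n$, and act on it through finite quotients: the central element $p$ only rescales the level $N$ structure. By Lemma \ref{Hecke}, the restriction map $M\to W$ carries $t$ to the invertible operator $\Phi_p$. Thus $W$ is a quotient of $M$ as a representation of $B(\Q_p)$. Frobenius reciprocity gives a map to the unnormalized induction
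\[
M\longrightarrow\Ind_{B(\Q_p)}^GW\ ,
\]
compatible with $\Phi_p$. It is an isomorphism, since $G=B(\Q_p)\GL_2(\Z_p)$ and $Z_n^\circ$ is the disjoint union of the translates of $C_n^\circ$.

A matrix $\mat ab01\in B(\Z_p)$ sends $(P,Q)$ to $(aP,bP+Q)$, and so acts trivially on $W$. As $t$ acts on $W$ by $\Phi_p$, which commutes with $B(\Q_p)$, conjugation by powers of $t$ shows that the whole unipotent radical acts trivially. The center acts semisimply. Hence $W/(\Phi_p-\lambda)W$ is a direct sum of characters $\mu\boxtimes\mu'$ of the diagonal torus, with $\mu(a)=\lambda^{-v_p(a)}$. It follows that $\pi_p^\vee$ is a quotient of some
\[
\Ind_{B(\Q_p)}^G(\mu\boxtimes\mu')=I(\mu|\cdot|^{-1/2},\mu'|\cdot|^{1/2})\ .
\]
Taking contragredients gives the claim, with $\chi_1=\mu^{-1}|\cdot|^{1/2}$.
\end{proof}

\begin{cor}\label{Divides} The polynomial $\Pgal_\pi$ divides $\Paut_{\pi_p}$.
\end{cor}

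\begin{proof} By Proposition \ref{Congruence} and Theorem \ref{Local}, each root of $\Pgal_\pi$ is a root of $\Paut_{\pi_p}$. This leaves only the case $\Pgal_\pi=(1-\lambda T)^2$. Then $\rho_\pi$ is unramified at $p$, and the last assertion of Theorem \ref{Global} shows that $\omega_p$ is unramified and $\lambda^2=p\,\omega_p(p)$. For the characters of Proposition \ref{Congruence}, this says $\chi_1^2=\omega_p=\chi_1\chi_2$. So $\chi_1=\chi_2$, we are in case (a), and $\Paut_{\pi_p}=(1-\lambda T)^2$.
\end{proof}

\section{Comparison of the degrees}

It remains to see that the two polynomials have the same degree. Write $K_N=\GL_2(\Z_p)K^p$ and $\pi_f=\pi_p\otimes\pi_f^p$, and put $a_\pi=\dim(\pi_f^p)^{K^p}$. All sums over $\pi$ run through $\Pi_{\mathrm{cusp}}$.

\begin{lem}\label{Dimensions} We have $\sum_\pi a_\pi\dim\pi_p^{\GL_2(\Z_p)}=\varphi(N)\gamma$. For any character $\chi$ of $\Z_p^\times$,
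\[
\sum_\pi a_\pi\dim\pi_p[\chi]=\varphi(N)\big(\tfrac12d_{k_\chi}w-c+[\chi=1]\big)\ .
\]
\end{lem}

\begin{proof} The first formula follows from Theorem \ref{Global}. For the second, put $k=k_\chi$. Let $Y$ be the quotient of the upper half plane by $\Gamma(N)\cap\Gamma_0(p^k)$, with compactification $\iota:Y\to\overline{Y}$, and let $\mathcal{L}$ be the rank one local system on $Y$ defined by $\chi$. By Theorem \ref{Global}, twice the sum is $\varphi(N)\dim H^1(\overline{Y},\iota_\ast\mathcal{L})$. As $\Gamma(N)$ acts freely and surjects onto $\SL_2(\Z/p^k)$, the Euler characteristic of $Y$ is $-d_kw$, and $H^0$ and $H^2$ of $\iota_\ast\mathcal{L}$ have dimension $[\chi=1]$. Therefore
\[
\dim H^1(\overline{Y},\iota_\ast\mathcal{L})=d_kw-c'+2[\chi=1]\ ,
\]
where $c'$ is the number of cusps at which $\mathcal{L}$ has trivial monodromy. We claim that $c'=2c$.

The cusps above a given cusp of $\Gamma(N)$ correspond to the orbits of the matrices $\mat1u01$ on $\mathbb{P}^1(\Z/p^k)$. The monodromy is given by $\chi^{\pm1}$ of the scalars by which the stabilizer of a line acts on that line. The lines $(y:1)$ form one orbit and $(1:0)$ forms another, and both have trivial monodromy. Any remaining line is $(1:y)$ with $p\mid y$ and $y\neq0$, so that $k\geq2$. It is fixed whenever $uy\in p^{k-1}\Z/p^k$, and the scalar is then $1+uy$. These scalars fill up $1+p^{k-1}\Z/p^k$, on which $\chi$ is nontrivial.
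\end{proof}

\begin{thm}\label{Main} For every $\pi\in\Pi_{\mathrm{cusp}}$, we have $\Pgal_\pi=\Paut_{\pi_p}$.
\end{thm}

\begin{proof} Any given $\pi_f$ has $K_m$-invariants for some $m=p^nN$ with $n\geq1$ and $N\geq3$ prime to $p$. By Corollary \ref{Divides}, it is enough to prove that the finite sums
\[
S^{\mathrm{gal}}=\frac1{\varphi(N)}\sum_\pi\dim\pi_f^{K_m}\deg\Pgal_\pi\ ,\qquad S^{\mathrm{aut}}=\frac1{\varphi(N)}\sum_\pi\dim\pi_f^{K_m}\deg\Paut_{\pi_p}
\]
are equal. Put $d=d_n$.

By Lemma \ref{Invariants}, $\varphi(N)S^{\mathrm{gal}}=\dim H^1(Z_n,\Ql)$. Each connected component of $Z_n$ consists of $d$ smooth curves of genus $\gamma_n$, which share $\nu$ points and are otherwise disjoint. Hence
\[
S^{\mathrm{gal}}=2d\gamma_n+(d-1)(\nu-1)\ .
\]

On the other side, $I(\chi_1,\chi_2)^{K(p^n)}$ has dimension $d$ if both characters are trivial on $1+p^n\Z_p$, and is zero otherwise. Thus Theorem \ref{Local} gives
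\[
\dim\pi_p^{K(p^n)}\deg\Paut_{\pi_p}=2\dim\pi_p^{\GL_2(\Z_p)}+(d-1)\dim\pi_p[1]+d\sum_{\chi\neq1}\dim\pi_p[\chi]\ ,
\]
where $\chi$ runs over characters of $(\Z/p^n)^\times$. Indeed, both sides are $2d$ in case (a), $d-1$ in case (b), $d$ in case (c) with $k_\chi\leq n$, and $0$ in all other cases. Multiply by $a_\pi$ and sum over $\pi$. Since $\frac12d_1w-c+1=2\gamma+\nu-1$, Lemma \ref{Dimensions} yields
\[
S^{\mathrm{aut}}=d\Big(2\gamma+\sum_{\chi\neq1}\big(\tfrac12d_{k_\chi}w-c\big)\Big)+(d-1)(\nu-1)\ .
\]
Sorting the characters by conductor, we find
\[
\sum_{\chi\neq1}d_{k_\chi}=(p-2)(p+1)+\sum_{k=2}^n(p-1)^2(p+1)p^{2k-3}=p^n\varphi(p^n)-2\ .
\]
So the large bracket equals $(2\gamma-w+c)+\varphi(p^n)(\frac12p^nw-c)$. By Lemma \ref{Genus}, this is $2\gamma_n$.
\end{proof}

\begin{proof}[Proof of Theorem A] Take $K_m$-invariants in Theorem \ref{Global}. A character $\pi=\eta\circ\det$ which is trivial on $K_m$ contributes $L(\eta_p,s)L(\eta_p,s-1)=L(\pi_p,s-\frac12)$ to the factor at $p$, through $H^0$ and $H^2$. By Theorem \ref{Main}, a cuspidal $\pi$ contributes $L(\pi_p,s-\frac12)^{-\dim\pi_f^{K_m}}$, through $H^1$. These are the asserted exponents, and $p$ was arbitrary.
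\end{proof}

\section{The function $\phi_{p,n}$ as a Fourier integral}

In this section we prove parts (i) and (iii) of Theorem B. From now on, $G=\GL_2(\Q_q)$ and $\HH=C_c^\infty(G)$. Let $e_n\in\HH$ be the idempotent of $K(p^n)$, and let $G^1\subset G$ be the set where $v_p(\det g)=1$.

We use the following facts from \cite{Bernstein}. The Bernstein center consists of the invariant distributions $z$ for which all $z\ast e_n$ have compact support. For such $z$, the function $z\ast e_n$ is central in $e_n\HH e_n$, and $z$ acts by a scalar on each $I(\chi_1,\chi_2)$. Any set of inertial classes of cuspidal supports defines an idempotent in the Bernstein center. Finally, an element of $\HH$ which kills all irreducible representations is zero.

Give $\Z_q$ additive volume $1$. Let $\psi$ be a character of $\Q_q$ which is trivial on $\Z_q$, but not on $p^{-1}\Z_q$. Define locally constant class functions, supported on $G^1$, by
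\[
z_0(g)=-\int_{|a|=q}|a|\,\psi(a\tr g)\,da\ ,\qquad z_j(g)=\int_{|a|=q^j}|a|\,\psi(a\det(1-g))\,da\quad(j\geq1)\ .
\]

\begin{lem}\label{Fourier} For $n\geq1$, we have $(z_j\ast e_n)(g)=z_j(g)\,[\,k(g)\leq n-\max(j,1)\,]$. The distribution
\[
z=\frac{q+1}{q^2}\sum_{j\geq0}z_j
\]
lies in the Bernstein center, and $z\ast e_n=\phi_{p,n}$.
\end{lem}

\begin{proof} Let $g\in G^1$, so that $k=k(g)\geq0$. For $X\in p^nM_2(\Z_q)$,
\[
\det(1-g(1+X))=\det(1-g)-\tr(gX)+\det g\,(\tr X+\det X)\ .
\]
Choose an entry of $X$ whose coefficient in $\tr(gX)$ has valuation $-k$. When the other entries are fixed, the expression is affine in this entry, with slope of valuation $-k$. Hence it is uniformly distributed on $\det(1-g)+p^{n-k}\Z_q$. Likewise, $\tr(g(1+X))$ is uniformly distributed on $\tr g+p^{n-k}\Z_q$. So averaging over $X$ preserves the integrands if $|a|\leq q^{n-k}$, and kills them otherwise. This proves the first formula. In particular, $z_j\ast e_n$ has compact support and vanishes for $j>n$, so $z$ is well defined and lies in the Bernstein center.

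On $G^1$, write $l=l(g)$ and note that $l\geq0$ if and only if $\tr g\in\Z_q$. Evaluating the integrals, we get
\[
z_0+z_1=q^2\big([l\geq1]-[v_p(\tr g)\geq1]\big)\ ,\qquad z_j=q^{2j}[l\geq j]-q^{2j-1}[l\geq j-1]\quad(j\geq2)\ .
\]
If $k\geq n$ or $\tr g\notin\Z_q$, then $(z\ast e_n)(g)=0$. Otherwise we must sum over $j\leq h=n-k$. If $v_p(\tr g)\geq1$, then $l=0$ and the result is $-1-q$. If $\tr g$ is a unit and $l\geq h$, it is
\[
q+1+(q^2-1)\sum_{j=2}^hq^{2j-3}=1+q^{2h-1}\ .
\]
If $\tr g$ is a unit and $l<h$, it is $0$ for $l=0$, and $1+q^{2l-1}-(q+1)q^{2l-1}=1-q^{2l}$ for $l\geq1$.
\end{proof}

\begin{prop}\label{Scalar} The distribution $z$ acts by $0$ on supercuspidal representations. On $I(\chi_1,\chi_2)$, it acts by
\[
q^{1/2}\sum_{i:\ \chi_i\ \mathrm{unramified}}\chi_i(p)\ .
\]
\end{prop}

\begin{proof} Let $f$ be the restriction to $G^1$ of a supercuspidal matrix coefficient. It has compact support, and its integrals over all cosets of unipotent radicals vanish. Hence $\int f=0$, and the orbital integrals of $f$ at split regular elements vanish. Every element of $G^1$ with $v_p(\tr g)\leq0$ is split regular, and $z_j$ is constant on the rest of $G^1$. Subtracting this constant and applying Weyl's integration formula gives $\int z_jf=0$.

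For $I(\chi_1,\chi_2)$, take $n$ large and let $f$ be the $K(p^n)$-invariant vector with support $B(\Q_q)K(p^n)$ and $f(1)=1$. The scalar is $\int\phi_{p,n}(g)f(g)\,dg$. On the support of $f$, write $g=b\mat10y1$ with $b=\mat{t_1}u0{t_2}$ and $y\in p^n\Z_q$. Our Haar measure is $\frac{q^3}{q^2-1}|\det g|^{-2}\prod dg_{ij}$, so that
\[
f(g)\,dg=\frac{q^3}{q^2-1}\,\chi_1(t_1)\chi_2(t_2)\,|t_1t_2|^{-3/2}\,dt_1\,dt_2\,du\,dy\ .
\]
Now $\phi_{p,n}(g)=\phi_{p,n}(b)$ vanishes unless $\{v_p(t_1),v_p(t_2)\}=\{0,1\}$. In that case, Lemma \ref{Fourier} restricts $a$ to $|a|\leq q^n$ and $u$ to a set of volume $q^n/|a|$. This cancels the factor $|a|$. Moreover,
\[
-\int_{|a|=q}\psi(a(t_1+t_2))\,da=1=\int_{|a|\leq1}\psi(a(1-t_1)(1-t_2))\,da\ .
\]
Consequently
\[
\int\phi_{p,n}(b)\,du=(q+1)q^{n-2}\int_{|a|\leq q^n}\psi(a(1-t_1)(1-t_2))\,da\ .
\]
This is $(q+1)q^{2n-2}$ if the unit among $t_1,t_2$ lies in $1+p^n\Z_q$, and $0$ otherwise. The integrals over this unit and over $y$ each contribute $q^{-n}$. The scalar is therefore
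\[
\frac{q^{5/2}}{q-1}\int_{p\Z_q^\times}(\chi_1(t)+\chi_2(t))\,dt\ ,
\]
and $p\Z_q^\times$ has volume $(q-1)/q^2$.
\end{proof}

Recall that $\trss$ is the trace on the inertia invariants of the graded space of a stable filtration, chosen so that inertia acts on the graded space through a finite quotient. The parameter of a supercuspidal representation is irreducible and has no inertia invariants. That of a subquotient of $I(\chi_1,\chi_2)$ has semisimplification $\chi_1\oplus\chi_2$. Thus the scalars above are $q^{1/2}\trss(\Phi_q\mid\sigma_\pi)$. Also $z\ast e_0=\phi_{p,0}$, since both are spherical and have the Hecke eigenvalues $q^{1/2}(\chi_1(p)+\chi_2(p))$. This proves parts (i) and (iii) of Theorem B for all $n\geq0$.

\section{Twisted orbital integrals and the semisimple trace}

We now prove part (ii) of Theorem B, by computing both sides. For $f\in\HH$, put $f^\sigma=f\circ\sigma^{-1}$.

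\begin{definition} A twisted trace is a linear form $\tau$ on $\HH$ such that $\tau(f_1\ast f_2)=\tau(f_2\ast f_1^\sigma)$ for all $f_1,f_2\in\HH$.
\end{definition}

Twisted orbital integrals are twisted traces, and so is $f\mapsto\int_Gf$. If $\chi_1$ and $\chi_2$ are $\sigma$-invariant, another one is $f\mapsto\tr(fA\mid I(\chi_1,\chi_2))$, where $A$ is composition of functions with $\sigma^{-1}$.

Let $e_\chi\in\HH$ be the idempotent with $e_\chi\pi=\pi[\chi]$. Let $U_\chi\in e_\chi\HH e_\chi$ be the function $\vol(J_\chi)^{-1}\chi(g_{22})^{-1}$ on the set
\[
S_\chi=\{g\in G^1\cap M_2(\Z_q)\mid g_{21}\in p^{k_\chi}\Z_q,\ g_{22}\in\Z_q^\times\}=\bigsqcup_{u\in\Z_q/p}\mat pu01J_\chi\ ,
\]
extended by zero. Let $\Pi$ be the characteristic function of $\mat01p0J_1$ divided by $\vol(J_1)$. Write $\mathrm{Nm}\,g=g\,\sigma(g)\cdots\sigma^{r-1}(g)$, for scalars as well as for matrices. The $\sigma$-invariant characters of $\Z_q^\times$ are the $\chi_0\circ\mathrm{Nm}$, where $\chi_0$ is a unique character of $\Z_p^\times$, of the same conductor.

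\begin{prop}\label{Cocenter} For every $n\geq0$ and every twisted trace $\tau$,
\[
\tau(\phi_{p,n})=d_n\sum_{\chi_0}\tau(U_{\chi_0\circ\mathrm{Nm}})+(1+q-qd_n)\,\tau(\Pi)\ ,
\]
where $\chi_0$ runs over the characters of $(\Z/p^n)^\times$.
\end{prop}

\begin{proof} Let $\mathfrak{a}=\sum_\chi\HH e_\chi\HH$. Let $\epsilon$ be the idempotent of the Bernstein center belonging to the subquotients of the $I(\chi_1,\chi_2)$ with $\chi_1$ unramified. Each irreducible such subquotient has $\pi[\chi]\neq0$ for some $\chi$. As all $e_\chi$ kill the smooth representation $\epsilon\HH/\epsilon\mathfrak{a}$, it has no irreducible subquotient and is zero. By Proposition \ref{Scalar}, we get $\phi_{p,n}=\epsilon\phi_{p,n}\in\mathfrak{a}$.

Grade $\HH$ by $v_p\circ\det$. Then $\phi_{p,n}$ is a finite sum of products $f_1e_\chi f_2$ with $f_1,f_2$ homogeneous of total degree $1$, and
\[
\tau(f_1e_\chi f_2)=\tau(e_\chi f_2f_1^\sigma e_\chi^\sigma)\ .
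\]
The function on the right vanishes unless $\chi$ is $\sigma$-invariant, as one sees from the action of the central subgroup $\Z_q^\times$. We obtain finitely many $f_\chi\in e_\chi\HH e_\chi$ of degree $1$, indexed by $\sigma$-invariant $\chi$ and independent of $\tau$, such that $\tau(\phi_{p,n})=\sum_\chi\tau(f_\chi)$.

Apply this to the twisted trace of $I=I(\chi_1,\chi_2)$, with $\chi_1$ unramified and $\chi_2|_{\Z_q^\times}=\chi$. Put $\alpha_i=q^{1/2}\chi_i(p)$ and $d=\tr(A\mid I^{K(p^n)})$. If $\chi$ does not factor through $(\Z_q/p^n)^\times$, then $d=0$. Otherwise $I^{K(p^n)}$ is a sum of lines indexed by $\mathbb{P}^1(\Z_q/p^n)$, which $A$ permutes. The stable lines have representatives in $\GL_2(\Z_p)$, so $A$ is the identity on them, and $d=d_n$. In the same way, $A$ is the identity on $I[\chi]$. Hence
\begin{equation}\label{Traces}
\tr(f_\chi\mid I[\chi])=d\,(\alpha_1+[\chi=1]\,\alpha_2)\ .
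\end{equation}
Note also that $(U_\chi v)(1)=\alpha_1v(1)$ for $v\in I[\chi]$.

If $\chi\neq1$, then $I[\chi]$ is a line, on which $U_\chi$ acts by $\alpha_1$. By \eqref{Traces} and Theorem \ref{Local}, $f_\chi-dU_\chi$ kills every irreducible representation. So $f_\chi=dU_\chi$.

If $\chi=1$, then $e_\chi\HH e_\chi$ is the Iwahori-Hecke algebra. It is fixed pointwise by $\sigma$, so $\tau$ restricts to an ordinary trace. It is generated by $\Pi^{\pm1}$ and an element $T$, where $\Pi^2$ is central, $T^2=(q-1)T+q$ and $T\Pi=U_1$. A word in $T$ and $\Pi$ in which two cyclically adjacent letters agree can be shortened modulo commutators. (This is the simplest case of the reduction in \cite{HeNie}.) So modulo commutators, the part of degree $1$ is spanned by $\Pi$ and the elements $\Pi^{-2i}U_1^{2i+1}$ for $i\geq0$.

On $I[1]$, the operator $U_1$ has eigenvalues $\alpha_1,\alpha_2$, while $\Pi$ has trace $0$ and square $\alpha_1\alpha_2/q$. The traces
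\[
\tr(\Pi^{-2i}U_1^{2i+1}\mid I[1])=q^i(\alpha_1^{2i+1}+\alpha_2^{2i+1})(\alpha_1\alpha_2)^{-i}
\]
are linearly independent functions of $(\alpha_1,\alpha_2)$. Hence \eqref{Traces} forces $f_\chi\equiv d_nU_1+\beta\,\Pi$ modulo commutators, for some constant $\beta$. To find $\beta$, take $\tau=\int_G$. By Proposition \ref{Scalar}, $z$ acts on the trivial representation by $1+q$, so that $1+q=d_nq+\beta$.
\end{proof}

Let $x\in\mathcal{M}_N(\F_q)$, with associated $\delta$. The element $\mathrm{Nm}\,\delta$ is induced by the Frobenius endomorphism of $E_x$, which generates a field. It is therefore semisimple, and $TO_{\delta\sigma}$ converges. In a basis of the integral crystalline cohomology we have $\delta\in K\diag(p,1)K$, so $TO_{\delta\sigma}(\phi_{p,0})>0$. The curve $E_x$ is ordinary if and only if $\mathrm{Nm}\,\delta$ has a unit eigenvalue. This eigenvalue $a\in\Z_p^\times$ is then the scalar by which the Frobenius endomorphism acts on $E_x[p^n](\overline{\F}_q)$.

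\begin{thm} Let $n\geq1$. Both sides of Theorem B \emph{(ii)} are equal to
\[
\begin{cases}1+q-qd_n&\text{if $E_x$ is supersingular,}\\ d_n\varphi(p^n)\,[\,a\equiv1\bmod p^n\,]&\text{if $E_x$ is ordinary.}\end{cases}
\]
\end{thm}

\begin{proof} We start with the right-hand side. If $g\in S_\chi$, then $g$ is upper triangular modulo $p^{k_\chi}$ and $p\mid g_{11}$. So $\mathrm{Nm}\,g$ has a unit eigenvalue, congruent to $\mathrm{Nm}\,g_{22}$ modulo $p^{k_\chi}$. If $g$ lies in the support of $\Pi$, then $\mathrm{Nm}\,g$ is nilpotent modulo $p$.

In the supersingular case, all $TO_{\delta\sigma}(U_\chi)$ therefore vanish, and Proposition \ref{Cocenter} for $n$ and for $0$ gives the claim.

In the ordinary case, $TO_{\delta\sigma}(\Pi)=0$. Let $\chi=\chi_0\circ\mathrm{Nm}$, and let $g\in K\diag(p,1)K$ be $\sigma$-conjugate to $\delta$. For $h\in K$, we have $h^{-1}g\sigma(h)\in S_\chi$ exactly when the first column of $h$ spans a $g\sigma$-stable line in $(\Z_q/p^{k_\chi})^2$ and $g\sigma$ is bijective on the quotient. There is exactly one such line, namely the nilpotent part of the Fitting decomposition. So these $h$ form one coset of $J_\chi$, and
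\[
\frac1{\vol(K)}\int_KU_\chi(h^{-1}g\sigma(h))\,dh=\chi_0(a)^{-1}\phi_{p,0}(g)\ .
\]
For $g\notin K\diag(p,1)K$, both sides vanish. Hence $TO_{\delta\sigma}(U_\chi)=\chi_0(a)^{-1}TO_{\delta\sigma}(\phi_{p,0})$. The claim follows from Proposition \ref{Cocenter} by summing over $\chi_0$.

For the left-hand side, we follow the idea of \cite{Scholze}, Sections 7 and 8, but keep track only of Euler characteristics. As $X_n\to X_0$ is finite, $(R\psi\mathcal{F}_n)_x$ is the sum of the $(R\psi\Ql)_y$ over the points $y\in Z_n$ above $x$, and only those fixed by $\Phi_q$ contribute. In the supersingular case there is one such point, lying on $d_n$ translates of $C_n$. In the ordinary case, the points $y$ are the $d_n\varphi(p^n)$ surjections $(\Z/p^n)^2\to E_x[p^n](\overline{\F}_q)$, each lying on one translate. All are fixed if $a\equiv1\bmod p^n$, and none otherwise. It remains to show that a fixed point $y$ lying on $i$ translates contributes $1+q-qi$.

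Let $R$ be the strict henselization of $X_n$ at $y$ and let $U=\Spec R[1/p]$, so that $R\Gamma(U,\Ql)=R\Gamma(I_p,(R\psi\Ql)_y)$. If $I_p$ acts on a space $M$ through a finite quotient, its cohomology is $M^{I_p}$ in degree $0$ and $M^{I_p}(-1)$ in degree $1$. By additivity,
\[
\tr(\Phi_q\mid R\Gamma(U,\Ql))=(1-q)\trss(\Phi_q\mid(R\psi\Ql)_y)\ .
\]
We compute this by absolute purity \cite{Fujiwara}: for a closed immersion $\iota$ of regular noetherian $\Z[1/\ell]$-schemes, of codimension $e$, one has $R\iota^!\Ql=\Ql(-e)[-2e]$. The scheme $\Spec R$ has trace $1$. Removing its closed point subtracts $q^2$. To reach $U$, we then remove the generic points of the $i$ translates of $C_n$, each of which is stable under $\Phi_q$. The residue field at such a point is the fraction field of a strictly henselian discrete valuation ring, whose cohomology has trace $1-q$. So each removal subtracts $q(1-q)$. We are left with
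\[
1-q^2-iq(1-q)=(1-q)(1+q-qi)\ ,
\]
as required.
\end{proof}

For $n=0$, both sides of (ii) equal $1$, because $X_0$ is smooth. This completes the proof of Theorem B.

\end{document}
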